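\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\DeclarePairedDelimiter{\set}{\{}{\}}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zah}{\mathbb{Z}}
\newcommand{\curveg}{\mathcal{C}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\title{Graphs of curves and translatable surfaces without tameness}
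\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	Schaffer-Cohen proved that a big mapping class group with a well-defined, nontrivial quasi-isometry type is quasi-isometric to a graph of curves exactly when the surface is translatable, and exactly when the surface has no nondisplaceable finite-type subsurface. His theorem assumes that the end space is tame. We give a short proof that makes no use of the ordering of ends, of stable neighborhoods, or of the classification theorems of Mann and Rafi. As a result, the tameness hypothesis can be dropped.
\end{abstract}

\section{Introduction}

All \emph{surfaces} in this paper are connected and oriented, and have no boundary unless we say otherwise. A surface has \emph{finite type} if its fundamental group is finitely generated, and \emph{infinite type} if not. Throughout, $\Sigma$ is a surface of infinite type and $G = \MCG(\Sigma)$ is its \emph{mapping class group}, the Polish group of isotopy classes of orientation-preserving homeomorphisms.

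Rosendal \cite{rosendal} assigns a quasi-isometry type to any Polish group that has a coarsely bounded identity neighborhood and a coarsely bounded generating set. Mann and Rafi \cite{mr} determined when $G$ is such a group, under a hypothesis on the end space called \emph{tameness}. Schaffer-Cohen \cite{sc} then asked when this quasi-isometry type can be read off from the action of $G$ on curves. His answer uses the following notions.

\begin{defn}
	A \emph{graph whose vertices are curves} is a simplicial graph on some set of isotopy classes of simple closed curves in $\Sigma$. We say that $G$ \emph{acts} on it if $G$ preserves its vertex set and its edge set.
\end{defn}

\begin{defn}
	A mapping class $h$ is a \emph{translation} if there are ends $e_+ \ne e_-$ such that $h^n(\alpha) \to e_+$ and $h^{-n}(\alpha) \to e_-$ for each curve $\alpha$. Here a sequence of curves tends to an end if, for each neighborhood of that end, all but finitely many of the curves can be isotoped into it. A surface admitting a translation is \emph{translatable}.
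\end{defn}

\begin{defn}
	A finite-type subsurface of $\Sigma$ is \emph{nondisplaceable} if it meets its image under every element of $\Homeo^+(\Sigma)$.
\end{defn}

\begin{named}{Theorem \ref{main}}
	Suppose that $G = \MCG(\Sigma)$ has a coarsely bounded identity neighborhood and a coarsely bounded generating set, and that $G$ is not coarsely bounded. The following are equivalent:
	\begin{enumerate}
		\item $G$ acts on a connected graph whose vertices are curves, and the orbit map is a quasi-isometry.
		\item $\Sigma$ is translatable.
		\item $\Sigma$ has no nondisplaceable finite-type subsurface.
		\item Some curve has coarsely bounded stabilizer in $G$.
	\end{enumerate}
\end{named}

When the end space is tame, condition 3 says by definition that $\Sigma$ is an \emph{avenue surface} in the sense of Horbez, Qing, and Rafi \cite{hqr}, and the equivalence of the first three conditions is the main theorem of \cite{sc} (Theorem 5.3 there). Our statement is more general, since Jim\'enez Rolland and Morales \cite[Theorem 1.6]{jrm} found a non-tame surface satisfying its hypotheses. Two further results of \cite{sc}, an explicit list of edge types for the graph in the tame case and a theorem about the loop graph, are not treated here.

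The original proof is a case analysis on the maximal ends of $\Sigma$. It relies on stable neighborhoods, on the classification of locally coarsely bounded mapping class groups and the limit type obstruction from \cite{mr}, and on structural lemmas from \cite{hqr}. We need none of these. Apart from elementary surface topology, our inputs are Rosendal's criterion for coarse boundedness, the classification of surfaces, and basic properties of subsurface projection.

The heart of the matter is to produce a translation from condition 3. Displacing larger and larger subsurfaces yields ends $x$ and $y$ such that everything away from $x$ can be moved close to $y$. If we cannot arrange $x \ne y$, then $G$ is coarsely bounded. If $x \ne y$, the generating set provides one clopen set $W$ of ends, missing $x$ and $y$, whose images cover all the other ends. An infinite swindle then identifies the end space with the two-point compactification of $W \times \zah$, and the translation is the shift. For the sphere with punctures accumulating at just two points, $W$ can be a single puncture. In general we never need to know what $W$ looks like, and this is why tameness plays no role.

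Several steps adapt known arguments. Lemma \ref{graph} is the Cayley--Abels--Rosendal graph construction of Branman, Domat, Hoganson, and Lyman \cite{bdhl}, which Kopreski and Shaji \cite{ks} used to build models of $G$ whose vertices are finite collections of arcs and curves. Lemma \ref{length} uses the length function of Mann and Rafi \cite[Section 2]{mr}; Bar-Natan, Qing, and Rafi \cite{bqr} also use such functions for subsurfaces that cannot be pushed to infinity. Proposition \ref{bounded} and Lemma \ref{cover} are counterparts of Proposition 3.1 and Lemma 6.10 of \cite{mr}, and Lemma \ref{dual} replaces the description of the maximal ends of a surface satisfying condition 3 (see \cite[Theorem 2.4]{lv}). The periodic model of a translatable surface and the splitting of a curve stabilizer into two halves come from \cite{sc}. The notion of dual ends is borrowed from Eberlein's work on negative curvature \cite{eberlein}, and the swindle is Pe\l czy\'nski's decomposition method \cite{pel}. Every one of these steps is proved below in the form we need.

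Section \ref{prelim} collects background and proves that conditions 1 and 4 are equivalent. Section \ref{stab_sec} proves that 3 and 4 are equivalent and that 2 implies 3. Section \ref{dual_sec} introduces dual ends, and Section \ref{main_sec} uses them to finish the proof.

\section{Preliminaries}\label{prelim}

Curves are simple, closed, and essential, and are considered up to isotopy. Subsurfaces are closed subsets with compact boundary, and may contain punctures of $\Sigma$. We use the same letter for a homeomorphism and its mapping class. An \emph{image} of a set $X$ is a set $g(X)$ with $g \in \Homeo^+(\Sigma)$. We say that $X$ \emph{can be moved into} (or \emph{off}) $Y$ if some image of $X$ is contained in (or disjoint from) $Y$.

For a subsurface $K$, let $V_K$ be the group of mapping classes having a representative that is the identity on $K$. The groups $V_K$ with $K$ compact form a basis of identity neighborhoods in $G$. In particular, the stabilizer of a curve is open, and so is the stabilizer of a clopen set of ends.

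\subsection{Coarse boundedness}

The following criterion may be taken as the definition of coarse boundedness.

\begin{fact}[Proposition 2.15 of \cite{rosendal}]\label{criterion}
	A subset of a Polish group is coarsely bounded if and only if, for each identity neighborhood $V$, it lies in $(FV)^k$ for some finite set $F$ and some $k \in \nat$.
\end{fact}

Finite sets are coarsely bounded, as are subsets, inverses, finite unions, and finite products of coarsely bounded sets.

We call $G$ \emph{boundedly generated} if it has a coarsely bounded identity neighborhood and a coarsely bounded generating set. It then has a symmetric, coarsely bounded generating set containing an identity neighborhood. By Fact \ref{criterion}, any two such sets give bi-Lipschitz equivalent word metrics, and these metrics define the quasi-isometry type of $G$.

\begin{lemma}\label{graph}
	Let $G$ be boundedly generated.
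	\begin{enumerate}
		\item[(a)] If $H$ is an open subgroup, then $H \cup F$ generates $G$ for some finite set $F$.
		\item[(b)] A curve $\alpha$ has coarsely bounded stabilizer if and only if it is a vertex of a connected graph whose vertices are curves, on which $G$ acts so that $g \mapsto g\alpha$ is a quasi-isometry.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For (a), apply Fact \ref{criterion} to a coarsely bounded generating set, with $V = H$.

	For (b), let $H = \Stab(\alpha)$. If the orbit map is a quasi-isometry, then $H$ is bounded in the word metric, and hence coarsely bounded.

	Conversely, suppose $H$ is coarsely bounded. Take a symmetric $F$ as in (a), and let $|g|$ denote word length in $H \cup F$. Let $\Gamma$ have vertex set $G\alpha$, with an edge joining $g\alpha$ to $gf\alpha$ whenever $g \in G$, $f \in F$, and $f\alpha \ne \alpha$. Each generator moves $\alpha$ a distance at most $1$, so $\Gamma$ is connected and $d(\alpha, g\alpha) \le |g|$. Every neighbor of $\alpha$ lies in $HF\alpha$. By induction, $d(\alpha, g\alpha) = n$ implies $g \in (HF)^nH$, and so $|g| \le 2n+1$. The orbit map is onto the vertex set, so it is a quasi-isometry.
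\end{proof}

\subsection{Infinite-type surfaces}

Let $E$ be the space of ends of $\Sigma$ and $E_G$ the closed subset of ends accumulated by genus. The group $\Homeo^+(\Sigma)$ acts on the compact metrizable space $\hS = \Sigma \cup E$. Each end has a basis of neighborhoods in $\hS$ that are closures of subsurfaces with one boundary circle.

\begin{fact}[From \cite{richards}]\label{classification}
	A surface is determined up to homeomorphism by its genus and the pair $(E, E_G)$. Every pair consisting of a compact, metrizable, totally disconnected space and a closed subset arises in this way. The genus is infinite if the subset is nonempty, and can be any finite number otherwise.
\end{fact}

By a \emph{block} we mean a connected finite-type subsurface with essential boundary curves whose complexity $\xi = 3(\text{genus}) - 3 + \#(\text{boundary circles}) + \#(\text{punctures})$ is at least $2$. Fix an exhaustion $K_1 \subseteq K_2 \subseteq \dotsb$ of $\Sigma$ by blocks such that every complementary component of $K_n$ has infinite type and one boundary circle. Every compact set and every finite-type subsurface lies in some $K_n$. Thus $\Sigma$ has no nondisplaceable finite-type subsurface if and only if each $K_n$ can be moved off itself.\footnote{For disconnected subsurfaces, \cite{mr} and \cite{sc} use a more restrictive definition of nondisplaceability. This makes no difference to condition 3, since a $K_n$ containing such a subsurface is nondisplaceable.}

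Every block $K$ is \emph{filled} by a finite set $\mu$ of curves in $K$. A curve or block that can be isotoped off each curve of $\mu$ can then be isotoped off $K$.

For a block $R$, let $\curveg(R)$ be its curve graph and let $P_R \le G$ be the group generated by the Dehn twists about curves in $R$. For a finite set $\nu$ of curves in $\Sigma$, let $\pi_R(\nu) \subseteq \curveg(R)$ be its subsurface projection. This is nonempty exactly when some curve of $\nu$ cannot be isotoped off $R$.

\begin{fact}[From \cite{mm1, mm2}; see also Section 2 of \cite{mr}]\label{projection}
	\leavevmode
	\begin{enumerate}
		\item[(a)] Each $g \in G$ induces an isometry $\curveg(R) \to \curveg(gR)$ taking $\pi_R(\nu)$ to $\pi_{gR}(g\nu)$.
		\item[(b)] The diameter of $\pi_R(\nu)$ is bounded in terms of the intersection numbers among the curves of $\nu$, independently of $R$.
		\item[(c)] $P_R$ contains a pseudo-Anosov map of $R$, and so has unbounded orbits in $\curveg(R)$.
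	\end{enumerate}
\end{fact}

\section{Displacement and curve stabilizers}\label{stab_sec}

We first show that coarse boundedness forces subsurfaces to be displaceable.

\begin{lemma}\label{length}
	Let $S$ and $K$ be blocks. If $P_S$ is coarsely bounded, then $K$ can be moved off $S$.
\end{lemma}
\begin{proof}
	Suppose not, and let $\mu$ fill $K$. No image $R$ of $S$ can be isotoped off $K$, so $\pi_R(\mu) \ne \emptyset$ for all such $R$. By Fact \ref{projection}(a), also $\pi_R(g\mu) \ne \emptyset$ for all such $R$ and all $g \in G$. Define
	\[ \ell(g) = \sup_R \, \diam \pi_R(\mu \cup g\mu), \]
	where $R$ ranges over the images of $S$. This is finite by Fact \ref{projection}(b). Since $\pi_R(g\mu)$ is nonempty,
	\[ \diam \pi_R(\mu \cup gh\mu) \le \diam \pi_R(\mu \cup g\mu) + \diam \pi_R(g\mu \cup gh\mu) \le \ell(g) + \ell(h). \]
	So $\ell$ is subadditive. It is constant on the stabilizer of $\mu$, which is open, and therefore Fact \ref{criterion} shows that $\ell$ is bounded on every coarsely bounded set. But taking $R = S$, we see from Fact \ref{projection}(c) that $\ell$ is unbounded on $P_S$.
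\end{proof}

Applying this lemma twice gives the harder half of the next result.

\begin{prop}\label{stabilizers}
	Suppose $G$ has a coarsely bounded identity neighborhood. Then some curve has coarsely bounded stabilizer if and only if $\Sigma$ has no nondisplaceable finite-type subsurface.
\end{prop}
\begin{proof}
	Suppose $\Stab(\alpha)$ is coarsely bounded. Let $K = K_n$, where $n$ is large enough that $\xi(K) \ge 4$ and $\alpha$ is a nonperipheral curve of $K$. Deleting an open annulus around $\alpha$ from $K$ leaves one or two pieces, of total complexity $\xi(K) - 1$, so one of the pieces is a block $S$. Since $P_S \le \Stab(\alpha)$, Lemma \ref{length} gives an image $K'$ of $K$ that misses $S$. Now $\alpha$ is isotopic to a boundary circle of $S$, so $P_{K'} \le \Stab(\alpha)$ as well.\footnote{The theorem remains true if inessential curves are allowed as vertices. Lemma \ref{graph} is unaffected, and an inessential $\alpha$ is fixed by all Dehn twists, so here one simply takes $K' = K$.} By Lemma \ref{length} again, $K'$ can be moved off itself. Hence so can $K_n$, for all large $n$.

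	Conversely, suppose there is no nondisplaceable finite-type subsurface. Choose $K = K_n$ with $V_K$ coarsely bounded, and $g$ with $g(K) \cap K = \emptyset$. Then $g(K)$ lies in a complementary component $U$ of $K$. Let $\alpha$ be the boundary of $U$. The mapping classes preserving $\alpha$ and each of its sides form a subgroup of index at most $2$ in $\Stab(\alpha)$. Each of them has a representative that is the identity near $\alpha$, and so is the product of a map supported in $U$ and a map supported in $\Sigma \setminus U$. The first factor lies in $V_K$ and the second in $V_{g(K)} = gV_Kg^{-1}$. Thus this subgroup is coarsely bounded, and so is $\Stab(\alpha)$.
\end{proof}

\begin{lemma}\label{easy}
	A translatable surface has no nondisplaceable finite-type subsurface.
\end{lemma}
\begin{proof}
	Let $h$ be a translation and let $\mu$ fill $K_n$. Choose a neighborhood of $e_+$ that misses $\mu$. For large $m$, each curve of $h^m\mu$ can be isotoped into this neighborhood. Then each curve of $\mu$ can be isotoped off $h^m(K_n)$, and so $h^m(K_n)$ can be isotoped off $K_n$.
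\end{proof}

\section{Dual ends}\label{dual_sec}

The following relation records the north-south behavior of a translation, without asking that it be realized by the powers of a single map.

\begin{defn}
	An end $x$ is \emph{dual} to an end $y$, possibly equal to $x$, if every compact subset of $\hS \setminus \set{x}$ can be moved into every neighborhood of $y$ in $\hS$.
\end{defn}

Equivalently, for all neighborhoods $U$ of $x$ and $U'$ of $y$ there is a $g$ with $g(\hS \setminus U) \subseteq U'$. This inclusion can be rewritten as $g^{-1}(\hS \setminus U') \subseteq U$, so duality is symmetric. Note also that if $x$ is dual to $y$, then $x$ is dual to every image of $y$.

\begin{lemma}\label{dual}
	If $\Sigma$ has no nondisplaceable finite-type subsurface, then it has either two distinct dual ends, or an end that is dual to itself and fixed by $G$.
\end{lemma}
\begin{proof}
	For each $n$, choose $g_n$ so that $g_n^{-1}(K_n)$ misses $K_n$, and let $U_n$ be the complementary component of $K_n$ containing it. The set $g_n(\Sigma \setminus U_n)$ is connected and misses $K_n$, so it lies in a complementary component $U'_n$ of $K_n$. Pick ends $x_n$ of $U_n$ and $y_n$ of $U'_n$, and pass to a subsequence so that $x_n \to x$ and $y_n \to y$.

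	Let $U$ and $U'$ be subsurfaces whose closures in $\hS$ are neighborhoods of $x$ and $y$. For large $n$ we have $\partial U \subseteq K_n$, and $x_n$ is an end of $U$. Since $U_n$ is connected, it follows that $U_n \subseteq U$. In the same way $U'_n \subseteq U'$ for large $n$. Then $g_n(\Sigma \setminus U) \subseteq U'$, and taking closures in $\hS$ shows that $x$ is dual to $y$.

	Finally, if $x = y$ and some $g$ moves $x$, then $x$ and $g(x)$ are distinct dual ends.
\end{proof}

\section{Characterizing translatability}\label{main_sec}

\begin{theorem}\label{main}
	Suppose that $G = \MCG(\Sigma)$ has a coarsely bounded identity neighborhood and a coarsely bounded generating set, and that $G$ is not coarsely bounded. The following are equivalent:
	\begin{enumerate}
		\item $G$ acts on a connected graph whose vertices are curves, and the orbit map is a quasi-isometry.
		\item $\Sigma$ is translatable.
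		\item $\Sigma$ has no nondisplaceable finite-type subsurface.
		\item Some curve has coarsely bounded stabilizer in $G$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	$1 \iff 4$: See Lemma \ref{graph}(b).

	$3 \iff 4$: See Proposition \ref{stabilizers}.

	$2 \implies 3$: See Lemma \ref{easy}.

	$3 \implies 2$: Lemma \ref{dual} leaves two possibilities. A fixed end dual to itself would make $G$ coarsely bounded, by Proposition \ref{bounded} below. So there are two distinct dual ends, and $\Sigma$ is translatable by Proposition \ref{translatable} below.
\end{proof}

It remains to prove these two propositions.

\subsection{A fixed end}

\begin{prop}\label{bounded}
	If an end $x$ is dual to itself and fixed by $G$, then $G$ is coarsely bounded.
\end{prop}
\begin{proof}
	Fix an identity neighborhood $V$. Removing a small neighborhood of $x$ from $\Sigma$, we obtain a subsurface $D$ with one boundary circle such that $V_D \subseteq V$ and $x$ is not an end of $D$. Because $x$ is fixed, the closure in $\hS$ of each image of $D$ misses $x$. Because $x$ is dual to itself, $D$ can therefore be moved off any finite union of its images. Fix $h$ with $h(D) \cap D = \emptyset$, and let $Q = hV_Dh^{-1}V_D$.

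	We claim that $k \in Q$ whenever $k(D)$ misses $D$ and $h(D)$. Each of these three disjoint subsurfaces has connected boundary, so the complement of their union is connected. Join $\partial D$ to $k(\partial D)$ by an arc in this complement. A half twist about the arc, adjusted in collars of the two circles, extends to a homeomorphism $s$ of $\Sigma$ that equals $k$ on $D$, equals $k^{-1}$ on $k(D)$, and is the identity on $h(D)$. Then $s \in hV_Dh^{-1}$ and $s^{-1}k \in V_D$, which proves the claim.

	Given any $g$, choose $k$ so that $k(D)$ misses $D$, $h(D)$, $g(D)$, and $gh(D)$. The claim applies to both $k$ and $g^{-1}k$. Hence
	\[ g = k(g^{-1}k)^{-1} \in QQ^{-1} \subseteq (FV)^4, \qquad \text{where } F = \set{h, h^{-1}}. \]
	By Fact \ref{criterion}, $G$ is coarsely bounded.
\end{proof}

\subsection{Two distinct ends}

Let $S$ be a surface with two boundary circles. Following \cite{sc}, we write $S^{\natural\zah}$ for the surface obtained by gluing copies of $S$ in a chain indexed by $\zah$. The shift of this chain is a translation.

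\begin{prop}\label{translatable}
	Suppose $G$ is boundedly generated and $\Sigma$ has distinct dual ends $x$ and $y$. Then $\Sigma$ is homeomorphic to $S^{\natural\zah}$ for some $S$, and so is translatable.
\end{prop}

Fix a partition $E = A \sqcup B$ into clopen sets with $y \in A$ and $x \in B$. We begin by finding the end space of $S$.

\begin{lemma}\label{cover}
	Under the hypotheses of Proposition \ref{translatable}, there is a clopen subset $W$ of $E$, containing neither $x$ nor $y$, whose images cover $E \setminus \set{x, y}$.
\end{lemma}
\begin{proof}
	First suppose that $G$ does not preserve $\set{x, y}$. By symmetry we may assume that $y$ has an image $z \notin \set{x, y}$. Then $x$ is dual to $z$, so any clopen neighborhood $W$ of $z$ missing $x$ and $y$ will do.

	Now suppose that $G$ preserves $\set{x, y}$. By Lemma \ref{graph}(a), $G$ is generated by $\Stab(A)$ and a finite set $F$. For each $f \in F$, one of the sets $f(A)$ and $f(B)$ contains $y$ but not $x$; call it $A_f$. The union of symmetric differences
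	\[ W = \bigcup_{f \in F} (A \mathbin{\triangle} A_f) \]
	is clopen and misses $x$ and $y$. Let $Y$ be the set of ends lying in no image of $W$. This set is $G$-invariant and contains $x$ and $y$, and $Y \cap A_f = Y \cap A$ for all $f \in F$. Consequently every generator, and so every element of $G$, takes $Y \cap A$ to either $Y \cap A$ or $Y \cap B$.

	Suppose $Y \cap A$ contains an end $z \ne y$. By duality, some $g$ moves $A$ into a neighborhood of $y$ containing neither $z$ nor $x$. Then $g(Y \cap A)$ is neither $Y \cap A$ nor $Y \cap B$, a contradiction. So $Y \cap A = \set{y}$, and by symmetry $Y \cap B = \set{x}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{translatable}]
	Take $W$ from Lemma \ref{cover}, and set
	\[ X = A \setminus \set{y}, \qquad T = W \times \nat. \]
	We regard each of these spaces as marked by its points accumulated by genus, and write $\cong$ for a homeomorphism respecting the markings. We will show that $X \cong T$.

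	First, $X$ embeds in $T$ as a clopen subset. Each point of $X$ has a compact open neighborhood in $X$ that can be moved into $W$. Countably many of these neighborhoods cover $X$, and by removing from each its predecessors we may make them disjoint. Send the $i$th of the resulting sets into $W \times \set{i}$.

	Next, $T$ embeds in $X$ as a clopen subset. By duality, $W$ has an image $W'$ so close to $y$ that it misses $W$ and $x$. By duality again, $W \sqcup W'$ can be moved into any neighborhood of $y$, and afterwards at least one of its two pieces misses $y$. So every neighborhood of $y$ contains an image of $W$ that misses $y$. We can therefore choose, one at a time, pairwise disjoint images $W_1, W_2, \dotsc$ of $W$ in $X$ that converge to $y$. Their union is clopen in $X$ and is a copy of $T$.

	We now have $T \cong X \sqcup Z$ and $X \cong T \sqcup Z'$ for some $Z$ and $Z'$. Since $T \cong T \sqcup T$ and $T \cong T \times \nat$, this gives
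	\begin{align*}
		X &\cong T \sqcup T \sqcup Z' \cong X \sqcup T, \\
		T &\cong (X \times \nat) \sqcup (Z \times \nat) \cong X \sqcup (X \times \nat) \sqcup (Z \times \nat) \cong X \sqcup T.
	\end{align*}
	Hence $A \setminus \set{y} \cong T$, and by symmetry $B \setminus \set{x} \cong T$. The compact spaces $A$ and $B$ are the one-point compactifications of these sets. So there is a homeomorphism
	\[ E \to \set{-\infty} \cup (W \times \zah) \cup \set{+\infty} \]
	onto the two-point compactification, taking $x$ to $-\infty$ and $y$ to $+\infty$, and respecting the markings away from these two points.

	By Fact \ref{classification} there is a surface with marked end space $W$ that has positive genus if and only if $\Sigma$ does. Remove two open disks from it to obtain $S$. The end space of $S^{\natural\zah}$ is the two-point compactification above. If $\Sigma$ has genus zero, then so does $S^{\natural\zah}$, and no end of either surface is marked. If $\Sigma$ has positive genus, then by duality a one-holed torus in $\Sigma$ can be moved into every neighborhood of $x$ and into every neighborhood of $y$. In that case $x$ and $y$ are accumulated by genus, as are $\pm\infty$, and both surfaces have infinite genus. Either way, Fact \ref{classification} shows that $\Sigma$ is homeomorphic to $S^{\natural\zah}$.
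\end{proof}

\begin{remark}
	Like the graph of \cite{sc}, the graph in Theorem \ref{main} can be taken to be a subgraph of the curve graph, with one orbit of vertices and finitely many orbits of edges. Take $\alpha$ and $F$ as in the proof of Lemma \ref{graph}(b). By condition 3 there is a $t \in G$ such that $t\alpha$ is disjoint from $\alpha$ and from every $f\alpha$ with $f \in F$. Replace $F$ by the set consisting of $t$, the elements $f^{-1}t$, and their inverses. This set still generates $G$ together with $\Stab(\alpha)$, and every edge now joins disjoint curves.
\end{remark}

\end{document}
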